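\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\1}[1]{\mathbf{1}\{#1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZP}{\mathbb{Z}_+}
\newcommand{\RP}{\mathbb{R}_+}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator{\Pr}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
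\newcommand{\cL}{\mathcal{L}}
\newcommand{\as}{\ \text{a.s.}}
\allowdisplaybreaks

\title{Sharp asymptotics for planar random walks with polynomial space-time drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,Y)$ be a random walk on a half-plane such that $Y$ is a martingale and $X$ has drift $\rho|Y_n|^\gamma(1+X_n)^{-\alpha}(1+n)^{-\beta}$. Da Costa, Menshikov, Shcherbakov and Wade found the growth exponent of $X$, for bounded innovations, on part of the superdiffusive range. We give a necessary and sufficient condition on the parameters for their conclusion, both for bounded innovations and under moment bounds, and we replace the exponent by an almost-sure asymptotic equivalent. A functional limit theorem follows. The conclusion can fail inside the superdiffusive range, but it holds on all of it if the horizontal noise is elliptic. Outside that range, we classify recurrence and transience for bounded innovations with asymptotically constant covariance.
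\end{abstract}

\section{Introduction}
\label{sec:intro}

We begin with an example. Let $Y$ be a simple random walk, and let $X$ be a walk on $\RP$ with bounded noise and drift $\rho|Y_n|/(1+X_n)$. Da Costa, Menshikov, Shcherbakov \& Wade~\cite{cmsw} proposed this process as a simplified version of a planar walk that is repelled by its own centre of mass, and proved that $X_n=n^{3/4+o(1)}$. More generally, for the drift $\rho|Y_n|^\gamma(1+X_n)^{-\alpha}(1+n)^{-\beta}$ they proved that $X_n=n^{\chi+o(1)}$, a.s., where
\begin{equation}
\label{eq:exponents}
\theta:=1+\frac{\gamma}{2}-\beta,\qquad \chi:=\frac{\theta}{1+\alpha},
\end{equation}
provided that $\theta>(1+\alpha^+)/2$. Here $\alpha^+:=\max(\alpha,0)$.

A heuristic suggests more. If one discards the noise and solves the resulting differential equation, one finds that $X_n^{1+\alpha}$ is close to $(1+\alpha)\rho\sum_{m\le n}m^{-\beta}|Y_m|^\gamma$, which has order $n^\theta$. One might expect this to be correct whenever $\chi>1/2$, that is, $\theta>(1+\alpha)/2$. For $\alpha<0$, however, the drift is weakest at the boundary. It overcomes the noise at position $x$ only once $x^{1-\alpha}n^{\theta-1}$ is large, and a degenerate noise can keep the walk at positions of order at most $n^\theta$. Comparing these two scales gives the condition $\theta\ge 1/(2-\alpha)$. We prove that this is the exact condition for bounded innovations. It lies strictly between the condition of~\cite{cmsw} and $\chi>1/2$.

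We also find the exact condition under each moment assumption on the horizontal noise, and show that ellipticity of that noise restores the whole range $\chi>1/2$. Finally, we answer two questions raised in~\cite{cmsw}: the existence of a scaling limit, and, under a covariance hypothesis, the recurrence classification for $\chi\le1/2$.

The closest work with $\gamma>0$ is that of Bre\v sar, da Costa, Mijatovi\'c \& Wade~\cite{bcmw}. They treat a diffusion with $\alpha=1$ and more general driving processes $Y$, and obtain the exponent and a distributional limit by comparing $X^2$ with an additive functional of $Y$. More is known when $\gamma=0$, where $Y$ plays no role. Strong laws for time-homogeneous drifts are in~\cite{kkr,mw}. Time-dependent drifts were studied by Menshikov \& Volkov~\cite{mv} and, for diffusions, by Gradinaru \& Offret~\cite{go}. Recently, Ngoc \& Nguyen completed the recurrence classification on $\RP$ for $|\alpha|<1$~\cite{nn2}, and proved a strong law for a related walk on $\R^d$ with $0<-\alpha\le\beta<1$ and constant conditional second moments~\cite{nn1}. Both of these papers assume that the noise is non-degenerate.

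\section{Model and main results}
\label{sec:model}

Fix $\alpha\in(-1,\infty)$, $\beta,\gamma\in\RP$ and $\rho>0$, and define $\theta$ and $\chi$ by~\eqref{eq:exponents}. Let $Z_n=(X_n,Y_n)$, $n\in\ZP$, be a process on $\RP\times\R$, adapted to a filtration $(\cF_n)$, with $Z_0$ deterministic. With the convention $0^0=1$, set
\[
g_n:=\frac{\rho|Y_n|^\gamma}{(1+n)^\beta},\qquad
\kappa_n:=\frac{g_n}{(1+X_n)^\alpha},\qquad
\Gamma_n:=\sum_{m=0}^{n-1}g_m .
\]
The innovations $\xi_n=(\xi_n^{(1)},\xi_n^{(2)})$ are defined by
\begin{equation}
\label{eq:increments}
X_{n+1}=X_n+\kappa_n+\xi_{n+1}^{(1)},\qquad Y_{n+1}=Y_n+\xi_{n+1}^{(2)} .
\end{equation}
Each condition below is to hold a.s.\ for all $n\in\ZP$, with constants $B\ge1$ and $\delta\in(0,1)$.
\begin{description}
\item[(B$_p$)] \emph{Moments.} For $1<p<\infty$, the condition is
\[
\Exp\bigl(|\xi^{(1)}_{n+1}|^p\mid\cF_n\bigr)\le B^p\quad\text{and}\quad\Exp\bigl(|\xi^{(2)}_{n+1}|^2\mid\cF_n\bigr)\le B^2 .
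\]
For $p=\infty$, it is $\|\xi_{n+1}\|\le B$.
\item[(M)] \emph{Means.} $\Exp(\xi^{(2)}_{n+1}\mid\cF_n)=0$, and $b_n:=\Exp(\xi^{(1)}_{n+1}\mid\cF_n)$ satisfies $0\le b_n\le B\1{X_n\le B}$.
\item[(E)] \emph{Vertical ellipticity.} $\Pr(|\xi^{(2)}_{n+1}|\ge\delta\mid\cF_n)\ge\delta$.
\end{description}
Call $Z$ \emph{$p$-admissible} if (B$_p$), (M) and (E) hold for some $B$ and $\delta$. The $\infty$-admissible processes are exactly those of~\cite{cmsw}, and they are $p$-admissible for every $p$. Neither the Markov property nor any independence is required. Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $p\in(1,\infty]$, and consider the condition
\begin{equation}
\label{eq:condition}
\theta>\frac{1+\alpha}{\min(p,2)}\ \text{ if }\alpha\ge0,\qquad
\theta\ge\frac{1}{\min(p,2-\alpha)}\ \text{ if }\alpha<0 .
\end{equation}
\begin{itemize}
\item[(a)] If~\eqref{eq:condition} holds, then every $p$-admissible process satisfies, a.s.,
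\begin{equation}
\label{eq:strong-law}
\lim_{n\to\infty}\frac{X_n^{1+\alpha}}{\Gamma_n}=1+\alpha
\end{equation}
and
\begin{equation}
\label{eq:log-limit}
\lim_{n\to\infty}\frac{\log X_n}{\log n}=\chi .
\end{equation}
\item[(b)] If~\eqref{eq:condition} fails, then there is a $p$-admissible process for which~\eqref{eq:log-limit} fails with positive probability.
\end{itemize}
\end{theorem}

Theorem~2.3 of~\cite{cmsw} is~\eqref{eq:log-limit} for $p=\infty$ and $\theta>(1+\alpha^+)/2$. Theorem~\ref{thm:main} shows that second moments suffice on that range, and that moments of order above $\max(2,2-\alpha)$ never enlarge the range. To reach all $\chi>1/2$, we use one more hypothesis.
\begin{description}
\item[(H)] \emph{Horizontal ellipticity.} $\Pr(|\xi^{(1)}_{n+1}|\ge\delta\mid\cF_n)\ge\delta$.
\end{description}

\begin{theorem}
\label{thm:elliptic}
Suppose that $Z$ is $2$-admissible, that \textup{(H)} holds, and that $\chi>1/2$. Then~\eqref{eq:strong-law} and~\eqref{eq:log-limit} hold a.s.
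\end{theorem}

The strong law~\eqref{eq:strong-law} transfers limit theorems from $Y$ to $X$.

\begin{corollary}
\label{cor:fclt}
In the setting of Theorem~\ref{thm:main}(a) or Theorem~\ref{thm:elliptic}, suppose that the process $(n^{-1/2}Y_{\lfloor nt\rfloor})_{t\ge0}$ converges weakly to $\sigma\mathsf w$, where $\sigma>0$ and $\mathsf w$ is standard Brownian motion. Then, jointly with this convergence, and in the Skorokhod topology,
\[
\bigl(n^{-\chi}X_{\lfloor nt\rfloor}\bigr)_{t\ge0}\ \Longrightarrow\
\Bigl(\Bigl[(1+\alpha)\rho\sigma^\gamma\int_0^t s^{-\beta}|\mathsf w_s|^\gamma\,\ud s\Bigr]^{1/(1+\alpha)}\Bigr)_{t\ge0}.
\]
\end{corollary}

By the martingale invariance principle~\cite{mcleish}, the hypothesis on $Y$ holds if its increments are bounded and their conditional variances tend to $\sigma^2$ in probability. This confirms the prediction in Remarks~2.4(ii) of~\cite{cmsw}.

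\begin{example}
For $\alpha=\gamma=1$ and $\beta=0$, we obtain $X_n^2\sim2\rho\sum_{m<n}|Y_m|$, a.s., for every $2$-admissible process. If $Y$ has i.i.d.\ increments of variance $\sigma^2$, then $n^{-3/4}X_n$ converges in law to $(2\rho\sigma\int_0^1|\mathsf w_s|\,\ud s)^{1/2}$. In that case Strassen~\cite{strassen} showed that $(2n^3\log\log n)^{-1/2}\sum_{m\le n}|Y_m|$ has upper limit $\sigma/\sqrt3$, a.s., and so
\[
\limsup_{n\to\infty}\frac{X_n}{n^{3/4}(\log\log n)^{1/4}}=\Bigl(\frac{8\rho^2\sigma^2}{3}\Bigr)^{1/4},\as
\]
\end{example}

\begin{example}
Take $\alpha=-1/2$, $\gamma=0$ and $p=\infty$, so that $\chi=2(1-\beta)$. The result of~\cite{cmsw} covers $\beta<1/2$. Under the same hypotheses on the noise, the exact range is $\beta\le3/5$. Under (H), the conclusion holds for all $\beta<3/4$.
\end{example}

We turn to $\chi\le1/2$. Say that $Z$ is \emph{recurrent} if $\liminf_n\|Z_n\|<\infty$, a.s., and \emph{transient} if $\|Z_n\|\to\infty$, a.s., and similarly for $X$. The open problem in~\cite[\S2]{cmsw} asks for a classification. Admissibility alone does not decide the question: for $0<\chi\le1/2$, the choice $\xi^{(1)}\equiv0$ gives a transient process, while Section~\ref{sec:counter} gives a recurrent one. We therefore impose a condition on $\Sigma_n:=\Exp(\xi_{n+1}\xi_{n+1}^\top\mid\cF_n)$.
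\begin{description}
\item[(C)] \emph{Asymptotically constant covariance.} The eigenvalues of $\Sigma_n$ are at least $\delta$, and, for a fixed positive-definite matrix $\Sigma$,
\[
\|\Sigma_n-\Sigma\|\le B\bigl((1+X_n)^{-\delta}+\kappa_n\bigr).
\]
\end{description}
Together, (B$_\infty$) and (C) imply (E) and (H), with a smaller $\delta$.

\begin{example}
\label{ex:reflected}
Let $\epsilon_n,\epsilon_n'$, $n\in\N$, be independent and uniform on $\{-1,1\}$, and set $X_{n+1}=|X_n+\kappa_n+\epsilon_{n+1}|$ and $Y_{n+1}=Y_n+\epsilon'_{n+1}$. Then (B$_\infty$), (M) and (C) hold, with $B=2$, $\delta=1/2$ and $\Sigma$ the identity.
\end{example}

\begin{theorem}
\label{thm:classification}
Suppose that \textup{(B$_\infty$)}, \textup{(M)} and \textup{(C)} hold, and that $\chi\le1/2$. Then
\begin{equation}
\label{eq:diffusive}
\limsup_{n\to\infty}\frac{\log X_n}{\log n}=\limsup_{n\to\infty}\frac{\log\|Z_n\|}{\log n}=\frac12,\as
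\end{equation}
\begin{itemize}
\item[(a)] If $\beta>0$ or $\alpha\ne1+\gamma$, then $Z$ and $X$ are recurrent.
\item[(b)] If $\beta=0$ and $\alpha=1+\gamma$, then $Z$ is transient, and $\log\|Z_n\|/\log n\to1/2$, a.s. In this case $X$ is recurrent if $\gamma=0$ and $2\rho\le\Sigma_{11}$. Otherwise $X$ is transient, and $\log X_n/\log n\to1/2$, a.s.
\end{itemize}
\end{theorem}

\begin{remarks}
(i) The classification of $Z$ depends on neither $\rho$ nor $\Sigma$, even when $\chi=1/2$. The only transition in $\rho$ for $X$ is the classical one of Lamperti~\cite{lamperti}.

(ii) Under (B$_\infty$), (M) and (C), Theorems~\ref{thm:elliptic} and~\ref{thm:classification} cover all parameter values, and show that~\eqref{eq:log-limit} holds a.s.\ if and only if $X$ is transient.
\end{remarks}

Section~\ref{sec:Y} collects estimates for $Y$. Section~\ref{sec:X} proves Theorem~\ref{thm:main}(a), Theorem~\ref{thm:elliptic} and Corollary~\ref{cor:fclt}. Theorem~\ref{thm:classification} is proved in Section~\ref{sec:diffusive}, and Theorem~\ref{thm:main}(b) in Section~\ref{sec:counter}. Two one-dimensional lemmas are deferred to Appendix~\ref{sec:appendix}.

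Throughout, $c$ and $C$ are positive deterministic constants that can change from line to line. The \emph{drift} of an adapted process $F$ is $\Exp(F_{n+1}-F_n\mid\cF_n)$. We write
\[
q:=\min(p,2),\qquad U_n:=1+X_n,\qquad X_n':=X_n+\kappa_n,\qquad U_n':=U_n+\kappa_n .
\]

\section{Estimates for the vertical process}
\label{sec:Y}

In this section and the next, $Z$ is $p$-admissible. Part~(iii) of the next result extends an argument from Appendix~A of~\cite{cmsw} to unbounded increments.

\begin{proposition}
\label{prop:Y}
Let $\eps>0$ and $\nu:=2/(2+\gamma)$.
\begin{itemize}
\item[(i)] A.s., $g_n\le n^{\theta-1+\eps}$ for all large $n$. If $\vartheta>0$ and $\vartheta\ge\theta$, then $\Exp(\Gamma_n^\nu)\le Cn^{\nu\vartheta}$ for all $n$.
\item[(ii)] A.s., $\limsup_{n\to\infty}n^{-1/2}|Y_n|=\infty$.
\item[(iii)] A.s., for all large $n$, at least $n^{1-\eps}$ indices $m\in[n/4,n)$ have $|Y_m|\ge n^{1/2-\eps}$.
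\end{itemize}
Consequently, if $\theta>0$, then
\begin{equation}
\label{eq:Gamma}
\lim_{n\to\infty}\frac{\log\Gamma_n}{\log n}=\theta\quad\text{and}\quad\lim_{n\to\infty}\frac{g_n}{\Gamma_n}=0,\as
\end{equation}
\end{proposition}

\begin{proof}
(i) Doob's inequality gives $\Exp\max_{m\le n}Y_m^2\le Cn$ for $n\in\N$. The first claim follows by the Borel--Cantelli lemma along $n=2^j$. Next, $\Gamma_{2n}-\Gamma_n\le\rho n^{1-\beta}\max_{m\le2n}|Y_m|^\gamma$ and $\nu\gamma\le2$, so $\Exp[(\Gamma_{2n}-\Gamma_n)^\nu]\le Cn^{\nu\theta}$. Since $\nu\le1$, summing over dyadic blocks gives the second claim.

(ii) Let $C_*$ be the constant in Lemma~\ref{lem:passage}, let $t\ge2C_*$ be an integer, and put $L=(t/(2C_*))^{1/2}$. By that lemma and Markov's inequality, the submartingale $|Y_m-Y_n|$, $m\ge n$, reaches $L$ by time $n+t$ with conditional probability at least $1/2$. Hence $D:=Y_{n+t}-Y_n$ has $\Exp(|D|\mid\cF_n)\ge L/2$. As $D$ is conditionally centred, $\Exp(D^+\mid\cF_n)\ge L/4$, while $\Exp(D^2\mid\cF_n)\le B^2t$. The Paley--Zygmund inequality gives $\Pr(D\ge c\sqrt t\mid\cF_n)\ge c$.

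Fix $k\in\N$, take $n=k2^j$ with $j$ large, and apply this bound to $k$ consecutive blocks of length $2^j$. We get $\Pr(Y_{2n}-Y_n\ge c\sqrt{kn}\mid\cF_n)\ge c^k$. By the conditional Borel--Cantelli lemma, this event occurs for infinitely many $j$, a.s. So the upper limit is at least $c\sqrt k/3$, and $k$ was arbitrary.

(iii) We may take $\eps<1/3$. Let $n=2^j$, and let $\tau$ be the first $m\ge n$ with $|Y_m|\ge2n^{1/2-\eps}$. By Lemma~\ref{lem:passage} and Doob's inequality,
\[
\Pr(\tau>3n/2)\le Cn^{-2\eps},\qquad
\Pr\Bigl(\max_{m\le n^{1-3\eps}}|Y_{\tau+m}-Y_\tau|>n^{1/2-\eps}\Bigr)\le B^2n^{-\eps}.
\]
Thus, a.s., for all large $j$, at least $n^{1-3\eps}$ indices $m\in[n,2n)$ have $|Y_m|\ge n^{1/2-\eps}$. Every interval $[k/4,k)$, $k\ge2$, contains a block $[2^j,2^{j+1})$, and $\eps$ was arbitrary, so (iii) follows.

Finally, (i) and (iii) imply~\eqref{eq:Gamma}.
\end{proof}

\section{The strong law for the horizontal process}
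\label{sec:X}

\subsection{Factoring out the noise}

The strong law holds as soon as the walk escapes fast enough, in the sense of the event
\[
\cE:=\Bigl\{\sum_{n\ge0}U_n^{-q}<\infty\Bigr\}.
\]

\begin{proposition}
\label{prop:on-E}
If $\theta>0$, then~\eqref{eq:strong-law} and~\eqref{eq:log-limit} hold a.s.\ on $\cE$.
\end{proposition}

The proof uses a discrete variation of constants. Put $\zeta_{n+1}:=\xi^{(1)}_{n+1}/U_n'$, so that $1+\zeta_{n+1}=U_{n+1}/U_n'>0$. Define
\[
\Pi_n:=\prod_{m=1}^n(1+\zeta_m),\qquad V_n:=U_n/\Pi_n .
\]
Then $V_{n+1}=U_n'/\Pi_n$, that is,
\begin{equation}
\label{eq:V}
V_{n+1}=V_n+g_n\Pi_n^{-1-\alpha}V_n^{-\alpha}.
\end{equation}
This monotone recursion can be handled path by path.

\begin{lemma}
\label{lem:recursion}
Let $v_0>0$ and $v_{n+1}=v_n+a_nv_n^{-\alpha}$, where $a_n\ge0$. Put $w_n:=v_n^{1+\alpha}$ and $A_n:=\sum_{m<n}a_m$. Then, with $c_\alpha:=\min(1,2^{1+\alpha}-1)$,
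\begin{equation}
\label{eq:w-lower}
w_{n+1}-w_n\ge c_\alpha\min(a_n,w_n).
\end{equation}
If $A_n\to\infty$ and $a_n/A_n\to0$, then $w_n/A_n\to1+\alpha$.
\end{lemma}

\begin{proof}
We have $w_{n+1}=w_n(1+a_n/w_n)^{1+\alpha}$, and $(1+t)^{1+\alpha}-1\ge c_\alpha\min(t,1)$ for $t\ge0$. This gives~\eqref{eq:w-lower}. Choose $k$ such that $A_k>0$ and $a_n\le c_\alpha A_n$ for $n\ge k$, and let $d:=\min(c_\alpha,w_k/A_k)$. If $n\ge k$ and $w_n\ge dA_n$, then
\[
w_{n+1}\ge dA_n+c_\alpha\min(a_n,dA_n)\ge dA_{n+1}.
\]
By induction, $w_n\ge dA_n$ for all $n\ge k$. So $a_n/w_n\to0$, and $w_{n+1}-w_n=(1+\alpha+o(1))a_n$. Summing completes the proof.
\end{proof}

We will use the inequality of von Bahr \& Esseen~\cite{vbe}: for martingale differences $d_m$ and $1\le q\le2$,
\begin{equation}
\label{eq:vbe}
\Exp\Bigl|\sum_{m\le n}d_m\Bigr|^q\le2\sum_{m\le n}\Exp|d_m|^q .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:on-E}]
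By (M), the variables $d_{n+1}:=\zeta_{n+1}\1{X_n>B}$ are martingale differences, and $\Exp(|d_{n+1}|^q\mid\cF_n)\le B^qU_n^{-q}$. Stop at the first $n$ for which $\sum_{m\le n}U_m^{-q}$ exceeds a given constant. The stopped martingale is bounded in $L^q$, by~\eqref{eq:vbe}, and the stopped sum of the $|d_n|^q$ is integrable. Hence $\sum d_n$ and $\sum|d_n|^q$ converge a.s.\ on $\cE$.

On $\cE$ we have $X_n\to\infty$, so $d_n=\zeta_n$ eventually. Thus $\sum\zeta_n$ and $\sum\zeta_n^2$ converge, and $\Pi_n\to\Pi_\infty\in(0,\infty)$. By~\eqref{eq:Gamma}, Lemma~\ref{lem:recursion} applies to~\eqref{eq:V}, with $A_n\sim\Pi_\infty^{-1-\alpha}\Gamma_n$. It gives $U_n^{1+\alpha}=\Pi_n^{1+\alpha}V_n^{1+\alpha}\sim(1+\alpha)\Gamma_n$. This proves~\eqref{eq:strong-law}, and~\eqref{eq:log-limit} follows from~\eqref{eq:Gamma}.
\end{proof}

\subsection{Escape under a strong drift}

Let $M_n:=\sum_{m<n}(\xi_{m+1}^{(1)}-b_m)$ and $M_n^*:=\max_{m\le n}|M_m|$.

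\begin{proposition}
\label{prop:strong}
If $\theta>(1+\alpha^+)/q$, then $\Pr(\cE)=1$.
\end{proposition}

\begin{proof}
Since $b_j\ge0$, we have $U_n\ge U_m+\sum_{j=m}^{n-1}\kappa_j-2M_n^*$ for $m\le n$. Let $L=\Gamma_n^{1/(1+\alpha^+)}$. Either $U_m\ge L$ for some $m\le n$, or else $\sum_{j<n}\kappa_j\ge L^{-\alpha^+}\Gamma_n=L$. In both cases,
\[
U_n\ge\Gamma_n^{1/(1+\alpha^+)}-2M_n^* .
\]
By~\eqref{eq:vbe}, Doob's inequality and the Borel--Cantelli lemma along $n=2^j$, we have $M_n^*\le n^{1/q+o(1)}$, a.s. Hence~\eqref{eq:Gamma} gives $\liminf_n\log U_n/\log n\ge\theta/(1+\alpha^+)>1/q$.
\end{proof}

\subsection{Escape under a weak drift}

Throughout this subsection we suppose that
\begin{equation}
\label{eq:weak}
\alpha<0\quad\text{and}\quad\frac{1+\alpha}{q}<\theta\le\frac1q .
\end{equation}
Set $\lambda:=\min(p,2-\alpha)\in(1,3)$ and $\omega:=(1-\theta)/(q-1-\alpha)$. By~\eqref{eq:weak}, $0<\omega<1/q$.

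\begin{proposition}
\label{prop:weak}
Assume~\eqref{eq:weak}. Suppose either that $\theta\ge1/\lambda$, or that $p\ge2$ and \textup{(H)} holds. Then $\Pr(\cE)=1$.
\end{proposition}

We show that the walk reaches a large multiple of $n^\omega$, and that it may then escape. A two-stage argument of this type, concluded by L\'evy's zero--one law, is used for $\gamma=0$ in~\cite{nn2}, building on~\cite{mv}. Here the first stage must also work without ellipticity. For $K\ge1$, define
\[
\tau_n:=\inf\{m\ge n:U_m\ge Kn^\omega\},\qquad
\sigma_n:=\inf\{m\ge n:|Y_m|<\sqrt n\}.
\]
With $c_0:=13^{-\beta}\rho$, and for $n$ large enough that $c_0n^{\theta-1}\le1$,
\begin{equation}
\label{eq:g-lower}
g_m\wedge1\ge c_0n^{\theta-1},\quad\text{whenever }n\le m\le12n\text{ and }m<\sigma_n .
\end{equation}

\begin{lemma}
\label{lem:launch}
Under the hypotheses of Proposition~\ref{prop:weak}, for every large enough $K$ there are $c_K>0$ and $n_K\in\N$ such that $\Pr(\tau_n\wedge\sigma_n\le3n\mid\cF_n)\ge c_K$, a.s., for all $n\ge n_K$.
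\end{lemma}

\begin{proof}
Write $\Pr_n$ and $\Exp_n$ for probability and expectation given $\cF_n$.

First suppose that $p\ge2$ and (H) holds. Then $\omega<1/2$. By Lemma~\ref{lem:passage}, for large $n$, with $\Pr_n$-probability at least $1/2$ there is an $m\in[n,2n]$ with $U_m'\ge Kn^\omega+2B$. At the first such $m$, Chebyshev's inequality gives $U_{m+1}\ge Kn^\omega$ with conditional probability at least $3/4$. So $c_K=3/8$ will do.

Now suppose that $\theta\lambda\ge1$. Since $\lambda\le q-\alpha$, we have $\omega\le\theta$. Put $L:=4Kn^\theta$, and define $f:\R\to\R$ by
\[
f(0)=0,\qquad f'(u)=\bigl(1-(u^+/L)^{\lambda-1}\bigr)^+ .
\]
Then $f$ is non-decreasing, and $0\le f(u)\le\min(u,L)$ for $u\ge0$. For $u\ge1$ and $v\in\R$,
\[
|f'(u+v)-f'(u)|\le CL^{1-\lambda}\bigl(|v|^{\lambda-1}+\1{\lambda>2}u^{\lambda-2}|v|\bigr).
\]
Integrate this bound, and use $b_m\ge0$, $\lambda\le p$ and $\lambda-2\le-\alpha$. For any $\cF_m$-measurable $u\ge1$, we obtain
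\begin{equation}
\label{eq:f-noise}
\Exp\bigl(f(u+\xi_{m+1}^{(1)})\mid\cF_m\bigr)\ge f(u)-CL^{1-\lambda}u^{-\alpha},
\end{equation}
where $C$ does not depend on $K$ or $n$.

Let $T:=\tau_n\wedge\sigma_n$, and suppose that $n\le m<T\wedge3n$. Take $u=U_m+c_0n^{\theta-1}U_m^{-\alpha}$. By~\eqref{eq:g-lower}, $U_{m+1}\ge u+\xi^{(1)}_{m+1}$ and $u\le2U_m\le L/2$. On $[0,L/2]$ we have $f'\ge1-2^{1-\lambda}$, while $\theta\lambda\ge1$ gives $L^{1-\lambda}\le(4K)^{1-\lambda}n^{\theta-1}$. So for large $K$, and with $c_1:=c_0(1-2^{1-\lambda})/2$, it follows from~\eqref{eq:f-noise} that
\begin{equation}
\label{eq:f-drift}
\Exp\bigl(f(U_{m+1})-f(U_m)\mid\cF_m\bigr)\ge c_1n^{\theta-1}U_m^{-\alpha},\quad\text{on }\{n\le m<T\wedge3n\}.
\end{equation}

We use~\eqref{eq:f-drift} twice. Summing over $n\le m<3n$ and using $f\le L$, we find that some $k\in[2n,3n)$ satisfies $\Exp_n(U_k^{-\alpha}\1{k<T})\le4K/c_1$. Next sum over $n\le m<k$, using $U_m^{-\alpha}\ge1$. Since $f(U_k)\le U_k\le L^{1+\alpha}U_k^{-\alpha}$ on $\{k<T\}$, this gives
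\[
c_1n^\theta\Pr_n(T>3n)\le\Exp_nf(U_{k\wedge T})\le L\Pr_n(T\le3n)+\frac{4K}{c_1}L^{1+\alpha}.
\]
Dividing by $n^\theta$, we get $(c_1+4K)\Pr_n(T\le3n)\ge c_1-O(n^{\alpha\theta})$. The error is deterministic, and tends to zero because $\alpha<0$.
\end{proof}

For a stopping time $\tau$, define, on $\{\tau<\infty\}$,
\[
\Lambda_\tau:=\sum_{m\ge\tau}s_m,\qquad\text{where }
s_m:=\Bigl(U_\tau^{1+\alpha}+\sum_{\tau\le j<m}(g_j\wedge1)\Bigr)^{-q/(1+\alpha)} .
\]

\begin{lemma}
\label{lem:escape}
There is $\eps_0>0$ such that, for every stopping time $\tau$,
\[
\Pr\bigl(\{\Lambda_\tau\le\eps_0\}\setminus\cE\mid\cF_\tau\bigr)\le1/2,\quad\text{on }\{\tau<\infty,\ U_\tau>2+2B\}.
\]
\end{lemma}

\begin{proof}
For $m\ge\tau$, put $P_m:=\Pi_m/\Pi_\tau$ and $v_m:=U_m/P_m$. As in~\eqref{eq:V}, $v_\tau=U_\tau$ and $v_{m+1}=v_m+g_mP_m^{-1-\alpha}v_m^{-\alpha}$. Define the stopping times
\[
T:=\inf\{m\ge\tau:P_m\notin[1/2,2]\},\qquad
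T':=\inf\Bigl\{m\ge\tau:\sum_{j=\tau}^ms_j>\eps_0\Bigr\}.
\]
For $\tau\le m<T$ we have $U_m\ge v_m/2>1+B$, so $b_m=0$. Also, \eqref{eq:w-lower} shows that $U_m^{-q}\le Cs_m$ for such $m$. Thus $P_{m\wedge T\wedge T'}$ is a martingale, and the conditional $q$th moments of its increments $P_m\zeta_{m+1}\1{m<T\wedge T'}$ sum to at most $C\eps_0$. By~\eqref{eq:vbe} and Doob's inequality, it leaves $[1/2,2]$ with conditional probability at most $C\eps_0$. Choose $\eps_0$ to make this at most $1/2$. If the martingale stays in $[1/2,2]$ and $\Lambda_\tau\le\eps_0$, then $T=T'=\infty$, and $\cE$ occurs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Define
\[
Q_n:=\sum_{m>12n}\Bigl(\sum_{m/4\le j<m}(g_j\wedge1)\Bigr)^{-q/(1+\alpha)}\in[0,\infty].
\]
By Proposition~\ref{prop:Y}(iii), the inner sum is at least $m^{\theta-o(1)}$. Since $q\chi>1$, it follows that $Q_n\downarrow0$, a.s. For fixed $k$, L\'evy's zero--one law gives $\limsup_n\Pr(Q_n>\eps_0/2\mid\cF_n)\le\1{Q_k>\eps_0/2}$. Hence $\Pr(Q_n>\eps_0/2\mid\cF_n)\to0$, a.s.

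On $\{\tau_n\le3n,\ \sigma_n>12n\}$, by~\eqref{eq:g-lower} and the definition of $\omega$,
\begin{align*}
\Lambda_{\tau_n}&\le\sum_{i\ge0}\bigl((Kn^\omega)^{1+\alpha}+c_0n^{\theta-1}i\bigr)^{-q/(1+\alpha)}+Q_n\\
&\le(Kn^\omega)^{-q}+CK^{1+\alpha-q}+Q_n .
\end{align*}
Fix $K>2+2B$ so large that the first two terms sum to at most $\eps_0/2$, and that Lemma~\ref{lem:launch} applies. By Lemmas~\ref{lem:escape} and~\ref{lem:launch}, for large $n$,
\begin{align*}
\Pr(\cE\mid\cF_n)&\ge\Pr(\tau_n\le3n,\ \Lambda_{\tau_n}\le\eps_0\mid\cF_n)-\tfrac12\Pr(\tau_n\le3n\mid\cF_n)\\
&\ge\tfrac12c_K-\tfrac32\Pr(\sigma_n\le12n\mid\cF_n)-\Pr(Q_n>\eps_0/2\mid\cF_n).
\end{align*}
On $\{|Y_n|>\sqrt n\}$, Doob's inequality gives $\Pr(\sigma_n\le12n\mid\cF_n)\le11B^2n/(|Y_n|-\sqrt n)^2$. By Proposition~\ref{prop:Y}(ii), this tends to zero along a random subsequence. So $\limsup_n\Pr(\cE\mid\cF_n)\ge c_K/2$, a.s., and L\'evy's zero--one law gives $\Pr(\cE)=1$.
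\end{proof}

\subsection{Proofs of the limit theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main}(a) and~\ref{thm:elliptic}]
In both cases $\theta>(1+\alpha)/q$. For~\eqref{eq:condition} with $\alpha<0$, this is because $(1+\alpha)\min(p,2-\alpha)<q$. Thus either Proposition~\ref{prop:strong} or Proposition~\ref{prop:weak} applies, and $\Pr(\cE)=1$. Now use Proposition~\ref{prop:on-E}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fclt}]
Let $G_n(t):=n^{-\theta}\Gamma_{\lfloor nt\rfloor}$ and $G(t):=\rho\sigma^\gamma\int_0^ts^{-\beta}|\mathsf w_s|^\gamma\,\ud s$. For $\eps>0$, the continuous mapping theorem shows that $G_n(\cdot\vee\eps)-G_n(\eps)$ converges weakly to $G(\cdot\vee\eps)-G(\eps)$, jointly with the rescaled $Y$. Moreover, $\Exp G(\eps)=C\eps^\theta$, and $\Exp[G_n(\eps)^\nu]\le C\eps^{\nu\theta}$ by Proposition~\ref{prop:Y}(i). Letting $\eps\to0$ gives $G_n\Rightarrow G$, jointly with the rescaled $Y$. By~\eqref{eq:strong-law}, for each $t>0$,
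\[
\max_{m\le nt}\bigl|X_m^{1+\alpha}-(1+\alpha)\Gamma_m\bigr|=o(\Gamma_{\lfloor nt\rfloor}),\as
\]
So $n^{-\theta}X^{1+\alpha}_{\lfloor n\cdot\rfloor}\Rightarrow(1+\alpha)G$, and it remains to take the power $1/(1+\alpha)$.
\end{proof}

\section{The diffusive regime}
\label{sec:diffusive}

In this section we assume (B$_\infty$), (M), (C) and $\chi\le1/2$, that is, $1+\gamma-\alpha\le2\beta$. We use the confinement bound of~\cite[Proposition~4.1]{cmsw}: under (B$_\infty$), there is a deterministic constant $C_0$ such that
\begin{equation}
\label{eq:confinement}
\kappa_n\le C_0U_n\ \text{ for all }n\in\ZP,\as
\end{equation}
Write $W_n:=(U_n,Y_n)$, $W_n':=(U_n',Y_n)$ and $R_n:=\|W_n\|\ge1$. With $C_1:=1+C_0+B$, both $U_n'$ and $U_{n+1}$ are at most $C_1U_n$, and both $\|W_n'\|$ and $R_{n+1}$ are at most $C_1R_n$. Also $R_{n+1}\ge R_n-B$.

\subsection{Bounds on growth and increments}

\begin{lemma}
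\label{lem:diffusive}
For $A\ge1$ and $n\in\N$, we have $\Pr(\max_{m\le n}R_m\ge A\sqrt n)\le CA^{-c}$. For $L\ge1$, the first time at which $U_n\ge L$ has mean at most $CL^2$. Moreover, \eqref{eq:diffusive} holds.
\end{lemma}

\begin{proof}
Let $u:=\max_{m\le n}U_m=U_k$, and suppose that $u>2C_1\max(U_0,1+B)$. Let $\ell$ be the last time before $k$ with $U_\ell\le u/(2C_1)$, so that $U_{\ell+1}\le u/2$. For $\ell<m<k$ we have $b_m=0$ and $\kappa_m\le Cg_mu^{-\alpha}$. Hence $u/2\le C\Gamma_nu^{-\alpha}+2M_n^*$. It follows that, in all cases,
\[
\max_{m\le n}R_m\le C\Bigl(1+\Gamma_n^{1/(1+\alpha)}+M_n^*+\max_{m\le n}|Y_m|\Bigr).
\]
The first claim follows from Doob's inequality and Proposition~\ref{prop:Y}(i) with $\vartheta=(1+\alpha)/2$. The second follows from Lemma~\ref{lem:passage} at level $L+B$. The Borel--Cantelli lemma, along dyadic $n$ and $L$, then gives~\eqref{eq:diffusive}.
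\end{proof}

Write $w=(u,y)$ and $r=\|w\|$. We split the drift of $f(W_n)$ into the two terms
\[
\cD_nf:=f(W_n')-f(W_n),\qquad\cI_nf:=\Exp(f(W_{n+1})\mid\cF_n)-f(W_n').
\]
Let $\cL f:=\frac12\tr(\Sigma\nabla^2f)$. Suppose that $f$ is smooth on $\{u\ge0\}\setminus\{0\}$, with gradient homogeneous of degree $t-1$. By Taylor's theorem and (C), on $\{R_n\ge2B\}$,
\begin{align}
\cI_nf&=b_n\partial_uf(W_n')+\tfrac12\tr\bigl(\Sigma_n\nabla^2f(W_n')\bigr)+O(R_n^{t-3})\label{eq:taylor1}\\
&=b_n\partial_uf(W_n')+\cL f(W_n')+O\bigl((U_n^{-\delta}+\kappa_n)R_n^{t-2}\bigr).\label{eq:taylor2}
\end{align}
The implied constants are deterministic and depend on $f$.

Our Lyapunov functions are built on the logarithmic harmonic function used for oblique reflection by Varadhan \& Williams~\cite{vw}, and for random walks in~\cite{mmw}. Let $\mu$ be the root of $\Sigma_{11}\mu^2+2\Sigma_{12}\mu+\Sigma_{22}=0$ with $\operatorname{Im}\mu>0$. Taking arguments in $[0,\pi]$, set
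\[
h(u,y):=\operatorname{Re}\Bigl(\frac{\mathrm i\bar\mu}{\operatorname{Im}\mu}\log(y+\mu u)\Bigr).
\]
Then $h(tw)=h(w)+\log t$ for $t>0$. So $h-\log r$ is bounded, and $\|\nabla h\|\ge1/r$. Direct calculation gives $\partial_uh=|\mu|^2u/|y+\mu u|^2$ and
\begin{equation}
\label{eq:h}
\cL h=0,\qquad cur^{-2}\le\partial_uh\le Cur^{-2}.
\end{equation}

\subsection{Recurrence}

In this subsection, $\beta>0$ or $\alpha\ne1+\gamma$. The first lemma takes the walk from a small multiple of the diffusive scale to a fixed ball.

\begin{lemma}
\label{lem:inner}
There are constants $r_0<\infty$ and $0<a'<a<1$ such that the following holds for all large $L$. If $T$ is a stopping time, then on $\{L^2\le T<\infty,\ R_T\le a'L\}$ the probability, given $\cF_T$, that $(R_n)_{n\ge T}$ falls below $r_0$ before it exceeds $aL$ is at least $1/\log L$.
\end{lemma}

\begin{proof}
Let $t:=2\beta$ if $\beta>0$, and $t:=\alpha-1-\gamma$ if $\beta=0$. Then $t>0$. Put
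\[
s:=\min\Bigl(\frac\delta2,\frac{t}{2+\alpha^+}\Bigr),\qquad\eta:=R_n^{-s}+(R_n/L)^s .
\]
We work on $\{n\ge L^2,\ R_n\ge2B,\ \eta\le1\}$, with constants that do not depend on $L$. On this event,
\begin{equation}
\label{eq:g-small}
g_nR_n^{1-\alpha}\le\rho R_n^{1+\gamma-\alpha}L^{-2\beta}\le\rho\eta^{t/s}\le\rho\eta^{2+\alpha^+}.
\end{equation}
Since $\cL e^{\pm sh}=\frac12s^2e^{\pm sh}\nabla h^\top\Sigma\nabla h\ge cr^{\pm s-2}$, we can fix $\eps>0$ so small that the homogeneous functions $\psi_\pm:=e^{\pm sh}(1+\eps u/r)$ satisfy $\cL\psi_\pm\ge cr^{\pm s-2}$. By~\eqref{eq:h},
\begin{equation}
\label{eq:psi}
\partial_u\psi_\pm=\pm s\psi_\pm\partial_uh+\eps e^{\pm sh}(r^{-1}-u^2r^{-3})\ge r^{\pm s-2}(cr-Cu).
\end{equation}
Put $\Psi:=\psi_-+L^{-s}\psi_+$. By (M), $b_nU_n\le CU_n^{-\delta}$, so~\eqref{eq:taylor2}, \eqref{eq:h} and~\eqref{eq:psi} give
\begin{equation}
\label{eq:I-main}
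R_n^2\,\cI_n(h-\Psi)\le-c\eta+C(U_n^{-\delta}+\kappa_n).
\end{equation}

To absorb the term $U_n^{-\delta}$, let $\Phi:=u^{2-\delta}r^{-2}$. Write $J_1:=U_{n+1}^{2-\delta}-(U_n')^{2-\delta}$ and $J_2:=R_{n+1}^{-2}-\|W_n'\|^{-2}$, so that
\[
\Phi(W_{n+1})-\Phi(W_n')=\|W_n'\|^{-2}J_1+(U_n')^{2-\delta}J_2+J_1J_2 .
\]
Taylor's theorem, (M) and (C) give $\Exp(J_1\mid\cF_n)\ge cU_n^{-\delta}$, $|\Exp(J_2\mid\cF_n)|\le CR_n^{-4}$ and $|J_1J_2|\le CU_n^{1-\delta}R_n^{-3}$. Hence $R_n^2\,\cI_n\Phi\ge cU_n^{-\delta}-CR_n^{-\delta}$. Note that $R_n^{-\delta}\le\eta^2$. By~\eqref{eq:I-main}, for a large constant $K$, the function $f:=h-\Psi-K\Phi$ satisfies
\[
R_n^2\,\cI_nf\le-c\eta+C\eta^2+C\kappa_n .
\]
Since $\partial_u\Phi\ge-2ur^{-2}$ for $r\ge1$, \eqref{eq:h} and~\eqref{eq:psi} show that $R_n^2\partial_uf\le CU_n-c\eta R_n$ on the segment from $W_n$ to $W_n'$. Using also $U_n\ge1$, we get
\begin{equation}
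\label{eq:f-total}
R_n^2(\cD_nf+\cI_nf)\le-c\eta+C\eta^2+\kappa_n(CU_n-c\eta R_n).
\end{equation}
The last term is positive only if $c\eta R_n\le U_n\le R_n$. In that case, by~\eqref{eq:g-small}, it is at most
\[
Cg_nU_n^{1-\alpha}\le Cg_nR_n^{1-\alpha}\eta^{-\alpha^+}\le C\eta^2 .
\]
So~\eqref{eq:f-total} is negative when $\eta$ is small. Thus there are $r_0\ge2B$ and $a\in(0,1)$ such that $f(W_n)$ has non-positive drift on $\{n\ge L^2,\ r_0\le R_n\le aL\}$.

There is a constant $C_2$ such that $|f-\log r|\le C_2$ for $1\le r\le C_1L$. Set $a':=ae^{-2C_2-1}$. After time $T$, the process $R$ leaves $[r_0,aL]$ a.s., since it is unbounded. By optional stopping, the conditional probability $\pi$ that it leaves upwards satisfies $\pi\log(aL)-C_2\le\log(a'L)+C_2$. Hence $1-\pi\ge1/\log(aL)$.
\end{proof}

The second lemma lets the walk move inwards on the diffusive scale itself, where the drift need not be small. Let $N(u,y):=r-u/2$, so that $r/2\le N\le r$ for $u\ge0$.

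\begin{lemma}
\label{lem:outer}
For every $G<\infty$ there are $k\ge1$ and $r_1<\infty$ such that $N(W_n)^{-k}$ has non-negative drift on $\{R_n\ge r_1,\ g_nR_n^{1-\alpha}\le G\}$.
\end{lemma}

\begin{proof}
The derivative $\partial_uN=u/r-1/2$ is non-decreasing in $u$. So $N(W_n')\le N(W_n)$ if $U_n'\le\|W_n'\|/2$. Otherwise $U_n\ge R_n/(2C_1)$, and then $\kappa_n\le CG/R_n$. In both cases,
\[
N(W_n')^{-k}\ge N(W_n)^{-k}(1-CGkR_n^{-2}).
\]
Next, $\|\nabla N\|\ge1/2$, and
\[
\nabla^2(N^{-k})=N^{-k}\bigl(k(k+1)N^{-2}\nabla N\nabla N^\top-kN^{-1}\nabla^2N\bigr).
\]
For large $R_n$ we have $b_n\partial_u(N^{-k})(W_n')\ge0$, since $U_n'$ is bounded when $b_n\ne0$. So~\eqref{eq:taylor1} and the eigenvalue bound in (C) give
\[
\Exp(N(W_{n+1})^{-k}\mid\cF_n)\ge N(W_n')^{-k}\bigl(1+(ck^2-Ck)R_n^{-2}-O(R_n^{-3})\bigr),
\]
where only the constant in the $O$ term depends on $k$. Choose $k$ large, and then $r_1$ large.
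\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}(a)]
Let $\ell_j:=(4C_1)^j$ and $T_j:=\inf\{n:R_n\ge\ell_j\}$. These times are a.s.\ finite, and tend to infinity. Let $E_j\in\cF_{T_{j+1}}$ be the event that $R_n<r_0$ for some $n\in[T_j,T_{j+1})$. Fix $\eps\in(0,1)$, and put $L_j:=\eps\ell_j$ and $A_j:=\{T_j\ge L_j^2\}\in\cF_{T_j}$.

Let $j$ be large, and work on $A_j$. For $T_j\le n<T_{j+1}$,
\[
g_nR_n^{1-\alpha}\le\rho(R_n/L_j)^{2\beta}\le\rho(4C_1/\eps)^{2\beta}=:G .
\]
Let $T$ be the first time after $T_j$ at which $R_n\le a'L_j$. We have $N(W_{T_j})\le C_1\ell_j$ and $N(W_{T_{j+1}})\ge2C_1\ell_j$, and $N(W_T)\ge a'L_j/4$ if $T<\infty$. Lemma~\ref{lem:outer} and optional stopping at $T\wedge T_{j+1}$ give
\[
(C_1\ell_j)^{-k}\le(2C_1\ell_j)^{-k}+(a'\eps\ell_j/4)^{-k}\Pr(T<T_{j+1}\mid\cF_{T_j}).
\]
So the last probability is bounded below, uniformly in $j$. Applying Lemma~\ref{lem:inner} at time $T$, we find $c_\eps>0$ such that
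\begin{equation}
\label{eq:trial}
\Pr(E_j\mid\cF_{T_j})\ge c_\eps j^{-1}\mathbf 1_{A_j},\quad\text{for all large }j .
\end{equation}

By Lemma~\ref{lem:diffusive}, $\Pr(A_j^{\mathrm c})\le C\eps^c$ for large $j$, with $c$ and $C$ independent of $\eps$. If $\sum_jj^{-1}\mathbf 1_{A_j}<\infty$, then $(\log J)^{-1}\sum_{j\le J}j^{-1}\mathbf 1_{A_j^{\mathrm c}}\to1$ as $J\to\infty$. By Fatou's lemma, this has probability at most $C\eps^c$. By~\eqref{eq:trial} and the conditional Borel--Cantelli lemma, infinitely many $E_j$ occur with probability at least $1-C\eps^c$. Letting $\eps\to0$ shows that $Z$, and hence $X$, is recurrent.
\end{proof}

\subsection{Transience}

Now let $\beta=0$ and $\alpha=1+\gamma$, so that
\begin{equation}
\label{eq:critical}
\kappa_nU_n=\rho(|Y_n|/U_n)^\gamma .
\end{equation}

\begin{lemma}
\label{lem:transient}
For every small enough $s>0$ there are an adapted process $F$ and a constant $r_2$ such that $cR_n^{-s}\le F_n\le CR_n^{-s}$, and the drift of $F$ is at most $-cR_n^{-2-s}$ on $\{R_n\ge r_2\}$.
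\end{lemma}

\begin{proof}
Let $\psi_0:=y^2/r^2$. The function $r^2\cL\psi_0$ is continuous and homogeneous of degree zero, and equals $\Sigma_{22}>0$ on $\{y=0\}$. Hence $r^2\cL\psi_0\ge c-C(|y|/u)^\gamma$. Also $\partial_u\psi_0\ge-2ur^{-2}$, so $H:=h+\eps\psi_0$ satisfies $\partial_uH\ge cur^{-2}$, uniformly in small $\eps>0$.

For $D\ge1$, put $H_n:=H(U_n+D,Y_n)$ and $\Delta_n:=H_{n+1}-H_n$. On $\{R_n\ge D+2B\}$, the expansion~\eqref{eq:taylor2} at the shifted point, with~\eqref{eq:h} and~\eqref{eq:critical}, gives
\[
R_n^2\Exp(\Delta_n\mid\cF_n)\ge c\kappa_n(U_n+D)+\eps(c-C\kappa_nU_n)-C(U_n^{-\delta}+\kappa_n),
\]
with constants independent of $\eps$ and $D$. Fix $\eps$ so small that, for some $c_2>0$, the right-hand side is at least
\[
c_2(1+\kappa_nU_n+\kappa_nD)-C(U_n^{-\delta}+\kappa_n).
\]
Choose $u_0\ge1$ with $Cu_0^{-\delta}\le c_2/2$. If $U_n\le u_0\le R_n/2$, then $|Y_n|\ge U_n$, and so $\kappa_n\ge\rho/u_0$. Thus $C(U_n^{-\delta}+\kappa_n)\le c_2/2+C(1+u_0/\rho)\kappa_n$ whenever $R_n\ge2u_0$. Fixing $D$ large, we obtain, for large $R_n$,
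\[
\Exp(\Delta_n\mid\cF_n)\ge\tfrac12c_2(1+\kappa_nU_n)R_n^{-2}.
\]
On the other hand, \eqref{eq:confinement} gives $\Delta_n^2\le C(1+\kappa_n)^2R_n^{-2}\le C(1+\kappa_nU_n)R_n^{-2}\le C$. Since $e^{-x}\le1-x+x^2$ for $|x|\le1$, the process $F_n:=e^{-sH_n}$ has the required properties when $s$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}(b)]
Lemmas~\ref{lem:diffusive}, \ref{lem:transient} and~\ref{lem:criteria}(ii) show that $\log R_n/\log n\to1/2$, a.s. It remains to consider $X$. For $s\in(0,1)$ and large $U_n$, Taylor's theorem gives
\begin{equation}
\label{eq:U-drift}
\Exp(U_{n+1}^{-s}-U_n^{-s}\mid\cF_n)\le s(U_n')^{-2-s}\Bigl(-\kappa_nU_n+\frac{1+s}{2}(\Sigma_n)_{11}+O(U_n^{-1})\Bigr).
\end{equation}

Suppose that $\gamma>0$. For large $U_n$, the right-hand side is negative unless $\kappa_nU_n\le2B^2$. In that case~\eqref{eq:critical} gives $R_n\le CU_n$, and the right-hand side is at most $CR_n^{-2-s}$. So, with $s$ and $F$ from Lemma~\ref{lem:transient} and $K$ large, $U_n^{-s}+KF_n$ has non-positive drift when $U_n$ is large. This process lies between $U_n^{-s}$ and $CU_n^{-s}$. Lemmas~\ref{lem:diffusive} and~\ref{lem:criteria}(ii) give $\log X_n/\log n\to1/2$, a.s.

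Suppose that $\gamma=0$. Then $\kappa_nU_n=\rho$ and $(\Sigma_n)_{11}=\Sigma_{11}+O(U_n^{-\delta})$. If $2\rho>\Sigma_{11}$, then~\eqref{eq:U-drift} is negative for small $s$ and large $U_n$, and we conclude in the same way. If $2\rho\le\Sigma_{11}$, then the drift of $(\log U_n)^{1/2}$ is
\[
\frac{1}{2U_n^2(\log U_n)^{1/2}}\Bigl(\rho-\frac{\Sigma_{11}}{2}-\frac{\Sigma_{11}}{4\log U_n}+O(U_n^{-\delta})\Bigr),
\]
which is negative for large $U_n$. So $X$ is recurrent, by~\eqref{eq:diffusive} and Lemma~\ref{lem:criteria}(i).
\end{proof}

\section{Sharpness of the parameter range}
\label{sec:counter}

We prove Theorem~\ref{thm:main}(b). If~\eqref{eq:condition} fails, then at least one of the following holds:
\begin{itemize}
\item[(I)] $\chi>1/2$, $\alpha<0$ and $\theta<1/(2-\alpha)$;
\item[(II)] $\chi>1/2$, $p<\infty$ and $\theta<1/p$;
\item[(III)] $1/2<\chi\le1/p$;
\item[(IV)] $\chi\le1/2$.
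\end{itemize}
We always take $Z_0=0$. In cases (I)--(III), $Y$ is a simple random walk, and $X$ is updated using randomness independent of $Y$. In cases (I) and (II) we have $\theta<1$, so $g_n\to0$, a.s., by Proposition~\ref{prop:Y}(i). There we fix $d\ge1$ such that the event $A:=\{\sup_ng_n\le d\}$ has positive probability.

\subsection{Case (I): a sticky boundary}

If $X_n'>d$, let $X_{n+1}=X_n'\pm d$, with equal probabilities. If $X_n'\le d$, let $X_{n+1}=2d$ with probability $X_n'/(2d)$, and $X_{n+1}=0$ otherwise. The innovations are bounded and centred, so $Z$ is $\infty$-admissible.

Put $\lambda:=2-\alpha>2$ and $L_n:=n^{1/\lambda}$. As $\theta<1/\lambda$, there is $\eps>0$ such that, a.s., $g_n/L_n\le n^{-1-\eps}$ for all large $n$. Condition on a path of $Y$ in $A$ with this property. In the rest of this subsection, probabilities and expectations refer to the conditional law. For $x\ge d$, convexity gives
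\[
\tfrac12\bigl((x+d)^\lambda+(x-d)^\lambda\bigr)\ge(x^2+d^2)^{\lambda/2}\ge x^\lambda+\tfrac\lambda2d^2x^{-\alpha}.
\]
Using Jensen's inequality when $X_n\le d$, we deduce that
\[
\Exp(X_{n+1}^\lambda\mid\cF_n)\ge X_n^\lambda+\tfrac\lambda2X_n^{-\alpha}\1{X_n>d}.
\]
Let $\phi(t):=t-t^\lambda/\lambda$, which is non-negative and increasing on $[0,1]$. For large $n$, if $X_n\le L_n/2$, then $X_{n+1}\le L_n\le L_{n+1}$. The drift of $\phi(X_n/L_n)$ is then at most
\[
\frac{g_n(1+X_n)^{-\alpha}}{L_n}-\frac{X_n^{-\alpha}}{2n}\1{X_n>d}\le(1+d)n^{-1-\eps}.
\]
Optional stopping shows that, for large $k$,
\[
\Pr(X_n>L_n/2\text{ for some }n\ge k\mid X_k=0)\le\frac{1+d}{\phi(1/2)}\sum_{n\ge k}n^{-1-\eps}<1 .
\]
Since $\sup_ng_n\le d$, we also have $\Pr(X_k=0)\ge2^{-k}$. Hence, with positive probability, $X_n\le n^{1/\lambda}$ for all large $n$. As $1/\lambda<1/2<\chi$, \eqref{eq:log-limit} fails on this event.

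\subsection{Case (II): rare outward jumps}

Let $\pi_n:=\frac12(g_n/d)^{p/(p-1)}$. If $X_n=0$ and $0<g_n\le d$, let $X_{n+1}=g_n/\pi_n$ with probability $\pi_n$, and $X_{n+1}=0$ otherwise. In all other situations, let $\xi_{n+1}^{(1)}=0$. The innovations are centred, and $\pi_n(g_n/\pi_n)^p=2^{p-1}d^p$, so $Z$ is $p$-admissible. Since $\theta<1/p$, Proposition~\ref{prop:Y}(i) gives $\sum_n\pi_n<\infty$, a.s. On $A$, given $Y$, the process $X$ stays at $0$ forever with probability $\prod_n(1-\pi_n)>0$.

\subsection{Case (III): rare jumps to the boundary}

Here $q=p<2$. Let $X_{n+1}=0$ with probability $\pi_n:=\frac12(U_n')^{-p}$, and $X_{n+1}=X_n'/(1-\pi_n)$ otherwise. The innovations are centred, and $\Exp(|\xi^{(1)}_{n+1}|^p\mid\cF_n)\le3/2$, so $Z$ is $p$-admissible.

Consider the event that $X_n=0$ only finitely often. On this event, $U_{n+1}\ge U_n'$ eventually, and $\sum_n\pi_n<\infty$, a.s., by the conditional Borel--Cantelli lemma. So $\cE$ occurs. By Proposition~\ref{prop:on-E}, the non-increasing sequence $\Gamma_n^{-p/(1+\alpha)}$ then has a summable tail, which forces $n^{-(1+\alpha)/p}\Gamma_n\to\infty$. This has probability zero, by Fatou's lemma and Proposition~\ref{prop:Y}(i) with $\vartheta=(1+\alpha)/p\ge\theta$. Thus $X_n=0$ infinitely often, a.s.

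\subsection{Case (IV): recurrent walks}

If $\beta>0$ or $\alpha\ne1+\gamma$, take the walk of Example~\ref{ex:reflected}. By Theorem~\ref{thm:classification}, it is recurrent and satisfies~\eqref{eq:diffusive}. So $\log X_n/\log n$ has no limit.

If $\beta=0$ and $\alpha=1+\gamma$, we use a strong radial noise. With $\epsilon_n,\epsilon_n'$ as in Example~\ref{ex:reflected}, $Z_n':=(X_n',Y_n)$, $r_n':=\|Z_n'\|$ and a constant $d\ge1$, set
\[
Z_{n+1}:=\Bigl(1+\frac{d\,\epsilon_{n+1}}{\max(d,r_n')}\Bigr)Z_n'+(0,\epsilon_{n+1}').
\]
This process is $\infty$-admissible. Let $N(x,y)=\|(x,y)\|-x/2$, as before. For large $\|Z_n\|$, we bound the drift of $\log N(Z_n)$ in three steps.

The move from $Z_n$ to $Z_n'$ does not increase $N$ unless $X_n'>r_n'/2$. In that case~\eqref{eq:confinement} gives $U_n\ge cr_n'$, so $\kappa_n\le1$ once $\|Z_n\|$ is large. Then $U_n\ge X_n'>r_n'/2$, and so $\kappa_n\le2^\alpha\rho/r_n'$. Hence $\log N$ increases by at most $2^{1+\alpha}\rho(r_n')^{-2}$.

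By homogeneity, the radial step changes $\log N$ on average by $\frac12\log(1-(d/r_n')^2)\le-\frac12d^2(r_n')^{-2}$. By Taylor's theorem, the vertical step adds on average at most $C(r_n')^{-2}$, where $C$ is an absolute constant once $r_n'\ge4d$.

So, if $d$ is large, $\log\max(1,N(Z_n))$ has non-positive drift outside a ball. By Proposition~\ref{prop:Y}(ii) and Lemma~\ref{lem:criteria}(i), $Z$ is recurrent. Since $\chi=1/2$, \eqref{eq:log-limit} fails. This completes the proof of Theorem~\ref{thm:main}. \qed

\appendix

\section{Passage times of one-dimensional processes}
\label{sec:appendix}

The first lemma bounds passage times using only second moments. We apply it to $Y$ and its increments, with $S'=S$, and to $S=U$, with $S'=U'$.

\begin{lemma}
\label{lem:passage}
Let $S_m$ and $S_m'$, $m\ge n$, be adapted real processes with $|S_m'|\ge|S_m|$. Suppose that $D_{m+1}:=S_{m+1}-S_m'$ satisfies
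\[
S_m'\Exp(D_{m+1}\mid\cF_m)\ge0,\quad\Exp(D_{m+1}^2\mid\cF_m)\le B^2,\quad\Pr(|D_{m+1}|\ge\delta\mid\cF_m)\ge\delta .
\]
There is $C_*=C_*(B,\delta)$ such that, for every $L\ge1$, the time $\tau:=\inf\{m\ge n:|S_m'|\ge L\}$ satisfies $\Exp(\tau-n\mid\cF_n)\le C_*L^2$.
\end{lemma}

\begin{proof}
Let $\phi(x):=x^2$ for $|x|\le2L$, and $\phi(x):=4L|x|-4L^2$ otherwise. Then $\phi$ is even and convex, and $0\le\phi(x)\le4L|x|$. For $|x|\le L$, the convex function $v\mapsto\phi(x+v)-\phi(x)-2xv$ equals $v^2$ on $[-1,1]$, so it is at least $\delta^2\1{|v|\ge\delta}$. Hence, on $\{m<\tau\}$,
\[
\Exp(\phi(S_{m+1})\mid\cF_m)\ge\phi(S_m')+\delta^3\ge\phi(S_m)+\delta^3 .
\]
For $k\in\N$, let $T:=\tau\wedge(n+k)$ and $e_k:=\Exp(T-n\mid\cF_n)$. On $\{\tau>n\}$ we have $|S_T|\le L+(\sum_{n<m\le T}D_m^2)^{1/2}$. So Jensen's inequality gives $\delta^3e_k\le4L(L+B\sqrt{e_k})$. Thus $e_k\le C_*L^2$, and we let $k\to\infty$.
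\end{proof}

The second lemma records two standard supermartingale criteria; cf.~\cite{mpw}.

\begin{lemma}
\label{lem:criteria}
Let $S$ and $F$ be adapted non-negative processes such that $F$ has non-positive drift on $\{S_n\ge r_0\}$.
\begin{itemize}
\item[(i)] If $\limsup_nF_n=\infty$, a.s., then $\liminf_nS_n\le r_0$, a.s.
\item[(ii)] Suppose that $S_n\ge1$ and $cS_n^{-s}\le F_n\le CS_n^{-s}$, for some $s>0$. Suppose also that $\tau_L:=\inf\{n:S_n\ge L\}$ satisfies $\Exp\tau_L\le CL^2$ for $L\ge1$. Then $\liminf_n\log S_n/\log n\ge1/2$, a.s.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Start $F$ at any fixed time, and stop it when $S_n<r_0$. The result is a non-negative supermartingale, and so converges. Hence the stopping time is a.s.\ finite.

(ii) Fix $\eps\in(0,1)$. For large $L$, Markov's inequality and optional stopping give
\[
\Pr(\tau_L>L^{2+\eps})\le CL^{-\eps},\qquad\Pr\Bigl(\inf_{n\ge\tau_L}S_n<L^{1-\eps}\Bigr)\le CL^{-s\eps}.
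\]
By the Borel--Cantelli lemma along $L=2^j$, the lower limit is a.s.\ at least $(1-\eps)/(2+\eps)$. Now let $\eps\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vbe} B.~von Bahr and C.-G.~Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} \textbf{36} (1965) 299--303.

\bibitem{bcmw} M.~Bre\v sar, C.~da Costa, A.~Mijatovi\'c and A.~Wade, Superdiffusive limits for stochastic kinetics driven by self-similar drifts. arXiv:2401.11863.

\bibitem{cmsw} C.~da Costa, M.~Menshikov, V.~Shcherbakov and A.~Wade, Superdiffusive planar random walks with polynomial space-time drifts. \emph{Stochastic Process. Appl.} \textbf{176} (2024) 104420. arXiv:2401.07813.

\bibitem{go} M.~Gradinaru and Y.~Offret, Existence and asymptotic behaviour of some time-inhomogeneous diffusions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{49} (2013) 182--207.

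\bibitem{kkr} G.~Keller, G.~Kersting and U.~R\"osler, On the asymptotic behaviour of discrete time stochastic growth processes. \emph{Ann. Probab.} \textbf{15} (1987) 305--343.

\bibitem{lamperti} J.~Lamperti, Criteria for the recurrence or transience of stochastic processes~I. \emph{J. Math. Anal. Appl.} \textbf{1} (1960) 314--330.

\bibitem{mcleish} D.L.~McLeish, Dependent central limit theorems and invariance principles. \emph{Ann. Probab.} \textbf{2} (1974) 620--628.

\bibitem{mmw} M.V.~Menshikov, A.~Mijatovi\'c and A.R.~Wade, Reflecting random walks in curvilinear wedges. arXiv:2001.06685.

\bibitem{mpw} M.~Menshikov, S.~Popov and A.~Wade, \emph{Non-homogeneous Random Walks}. Cambridge University Press, 2016.

\bibitem{mv} M.~Menshikov and S.~Volkov, Urn-related random walk with drift $\rho x^\alpha/t^\beta$. \emph{Electron. J. Probab.} \textbf{13} (2008) 944--960.

\bibitem{mw} M.V.~Menshikov and A.R.~Wade, Rate of escape and central limit theorem for the supercritical Lamperti problem. \emph{Stochastic Process. Appl.} \textbf{120} (2010) 2078--2099.

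\bibitem{nn1} N.P.N.~Ngoc and T.-M.~Nguyen, Limit theorems for random walks with spatio-temporal drift. arXiv:2605.17725.

\bibitem{nn2} N.P.N.~Ngoc and T.-M.~Nguyen, Recurrence and transience of random walks with drift $\rho x^\alpha/t^\beta$. arXiv:2609.11046.

\bibitem{strassen} V.~Strassen, An invariance principle for the law of the iterated logarithm. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{3} (1964) 211--226.

\bibitem{vw} S.R.S.~Varadhan and R.J.~Williams, Brownian motion in a wedge with oblique reflection. \emph{Comm. Pure Appl. Math.} \textbf{38} (1985) 405--443.

\end{thebibliography}

\end{document}
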